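\documentclass[reqno, 11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\e}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\eqd}{\stackrel{\mathcal{D}}{=}}
\DeclareMathOperator{\alt}{alt}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\artanh}{artanh}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[A Spitzer identity for a Lindley-type equation]{A Spitzer identity for the Lindley-type equation\\ of the carousel problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we study the waiting time of a picker who serves two carousels in turn. It satisfies the Lindley-type equation $W\eqd(X-W)^+$, where $X$ is a rotation time minus a pick time. So far this equation has been solved only for special families of distributions. We solve it for every distribution of $X$ for which the solution is unique. By Spitzer's identity, the solution of Lindley's equation is the sum of the points of a Poisson process. We show that $W$ is the \emph{alternating} sum of the ordered points of a Poisson process, whose intensity we give explicitly. The time-dependent distribution has the same form. We deduce a formula for the throughput, finite expressions for phase-type and for discrete times, and the general solution of Lindley's equation with a random sign. We also treat Markov-modulated times and give the best possible two-moment bounds for the throughput.
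\end{abstract}

\maketitle

\section{Introduction}

In this paper we give the general solution of the equation $W\eqd(X-W)^+$, which describes a picker working at two carousels. With a plus sign in front of $W$ this is Lindley's equation, and its general solution is Spitzer's identity \cite{spitzer}. It turns out that the equation with the minus sign has a solution of the same kind. One takes the points $T_1\geqslant T_2\geqslant\cdots$ of an explicit Poisson process and, instead of adding them, forms $T_1-T_2+T_3-\cdots$. No density, moment or rational transform is required. The only excluded case is that of a positive constant $X$, where the equation has infinitely many solutions.

We first recall the application. A carousel is a rotating rack that brings stored items to a picker. If the picker has two carousels, then one of them can rotate while an item is taken from the other. The picker loses time only when that rotation is not finished, and this waiting time determines the throughput. The same equation describes any server who alternates between two stations at which customers need some preparation.

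Park {\it et al.}\ \cite{park} analysed the model for uniform rotation times and deterministic or exponential pick times. Vlasiou, Adan and Wessels \cite{vaw} kept the uniform rotation times and proved that, for mixed Erlang pick times, the density of $W$ is a finite mixture of exponentials. They raised the problem of solving the equation for more general distributions, and their paper is our starting point. Vlasiou and Adan subsequently treated phase-type rotation times \cite{va05} and polynomial rotation-time distributions on a bounded interval \cite{va07}, while Vlasiou and Zwart \cite{vz} obtained time-dependent results in the phase-type case. Vlasiou \cite{v07} studied stability and tail behaviour in general. She also solved the equation for a class of rotation times that is larger than the class with rational transforms. Outside such classes one is left with a generalised Wiener--Hopf equation, and Boxma and Vlasiou \cite[Section 4]{bv} point out that no general solution of it is known. Bossier {\it et al.}\ \cite{bva} solved equations of this type numerically, by iteration.

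Several variants of the recursion have been studied as well. Whitt \cite{whitt} multiplied $W$ by a random factor. Boxma and Vlasiou \cite{bv} took this factor to be a random sign, and solved the $GI/PH$ and $M/D$ cases. Boxma {\it et al.}\ \cite{blmp} allowed other factors, and Markov-modulated versions were considered by Vlasiou {\it et al.}\ \cite{vab} and recently by Dimitriou \cite{dimitriou}. The exact results in these papers again need special distributions.

Our method is combinatorial and is modelled on \cite{spitzer}, where the orderings of a sequence are compared with the cycles of permutations. We prove a new identity of this type. Its proof repeatedly replaces three neighbouring numbers $b,a,c$, of which $a$ is the largest, by $b-a+c$. This operation is familiar in the physics of random spin chains as the decimation rule of Dasgupta and Ma \cite{dm}; see also Fisher \cite{fisher}.

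In Section \ref{s:model} we describe the model. Section \ref{s:general} contains the combinatorial identity and the main result, Theorem \ref{th:main}. In Section \ref{s:PH} we evaluate the solution for phase-type pick times and determine exactly when it has the form found in \cite{vaw}. In Section \ref{s:discrete} we evaluate it for discrete times. Section \ref{s:ext} deals with random signs and dependent times, and Section \ref{s:num} with the sensitivity of the throughput. Some open questions are collected in Section \ref{s:conclusion}.

\section{The model}\label{s:model}

Write $P_n$, $R_n$ and $W_n$ for the pick time, the rotation time and the waiting time that belong to item $n$. With $X_n=R_n-P_{n-1}$ and $x^+=\max\{0,x\}$ we have
\begin{equation}\label{rec}
W_n=(X_n-W_{n-1})^+,\qquad n\geqslant1;\qquad W_0=0.
\end{equation}
We take the $X_n$ to be independent copies of a real random variable $X=R-P$. (In \cite{vaw} the first step uses $P_0=0$, which does not affect the equilibrium.) The equilibrium equation and the throughput are
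\begin{equation}\label{eq}
W\eqd(X-W)^+,\qquad \tau=\frac1{\e[P]+\e[W]},
\end{equation}
where $X$ and $W$ on the right-hand side are independent. We put $\pi_0=\p[W=0]$.

If $X$ equals a constant $c>0$, then $W_n$ is periodic, and every distribution on $[0,c]$ that is symmetric about $c/2$ solves \eqref{eq}. \emph{Our only standing assumption is that $X$ is not almost surely equal to a positive constant.}

For real $x$ and $w\geqslant0$ let $\varphi_x(w)=(x-w)^+$. We call a finite sequence of real numbers a \emph{word} and its terms \emph{letters}, and we define
\[
\Phi(x_1,\ldots,x_n)=\varphi_{x_1}\circ\cdots\circ\varphi_{x_n}(0),
\]
with $\Phi=0$ for the empty word. Thus $W_n=\Phi(X_n,\ldots,X_1)\eqd\Phi(X_1,\ldots,X_n)$. A word is a \emph{reset} if $\varphi_{x_1}\circ\cdots\circ\varphi_{x_n}$ vanishes on all of $[0,\infty)$. Stability is discussed in \cite{park,v07}; we need it in the following form.

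\begin{lemma}\label{lem:reset}
There are $C<\infty$ and $\theta<1$ such that, for all $n$, the probability that no run of consecutive letters of $(X_1,\ldots,X_n)$ is a reset is at most $C\theta^n$.
\end{lemma}
\begin{proof}
Disjoint runs are independent, so it suffices to find an $\ell$ such that $(X_1,\ldots,X_\ell)$ is a reset with positive probability. If $\p[X\leqslant0]>0$, take $\ell=1$. Otherwise there are $0<a<b$ with $\p[X\leqslant a]>0$ and $\p[X\geqslant b]>0$. For $x\leqslant a$ and $y\geqslant b$ we have $\varphi_x\leqslant a$ and $\varphi_x\circ\varphi_y(w)\leqslant(w-(b-a))^+$. Hence a word of length $2j+1$, with letters at most $a$ in the odd positions and at least $b$ in the even positions, is a reset when $j(b-a)\geqslant a$.
\end{proof}

It follows that, almost surely, $\varphi_{X_1}\circ\cdots\circ\varphi_{X_n}(w)$ depends neither on $n$ nor on $w$ once $n$ is large. The distribution of this final value is therefore the unique solution of \eqref{eq}, and $W_n$ converges to it in total variation.

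For comparison, let $S_n=X_1+\cdots+X_n$ and suppose that $S_n\to-\infty$. Spitzer's identity states that the solution of $W\eqd(X+W)^+$ is the sum of the points of a Poisson process on $(0,\infty)$ with intensity $\sum_{n\geqslant1}n^{-1}\p[S_n\in dt]$. We now look for the counterparts of $S_n$ and of the sum.

\section{General pick and rotation times}\label{s:general}

For a word of \emph{odd} length $n$, with indices read modulo $n$, define
\begin{equation}\label{M}
A_i=x_i-x_{i+1}+x_{i+2}-\cdots+x_{i+n-1},\qquad M(x_1,\ldots,x_n)=\min_{1\leqslant i\leqslant n}A_i .
\end{equation}
The quantity $M$ does not change when the word is rotated. Since $n$ is odd,
\begin{equation}\label{AA}
A_i+A_{i+1}=2x_i ,
\end{equation}
and in particular $M\leqslant\min_ix_i$. For a finite list of non-negative numbers, arranged as $t_1\geqslant\cdots\geqslant t_k$, define
\[
\alt(t_1,\ldots,t_k)=t_1-t_2+\cdots+(-1)^{k-1}t_k .
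\]
We regard $\alt$ as a symmetric function, equal to $0$ on the empty list. Zeros in the list do not affect it. The functions $\Phi$ and $M$ are invariant under the same contraction.

\begin{lemma}\label{lem:merge}
Let $a\geqslant\max\{b,c\}$. Then $\varphi_b\circ\varphi_a\circ\varphi_c=\varphi_{b-a+c}$ on $[0,\infty)$. Moreover, for odd $n\geqslant3$,
\[
M(b,a,c,x_4,\ldots,x_n)=M(b-a+c,x_4,\ldots,x_n).
\]
\end{lemma}
\begin{proof}
If $a<0$, then both maps vanish. If $a\geqslant0$, then $(c-w)^+\leqslant a$, so that
\[
\varphi_b\circ\varphi_a\circ\varphi_c(w)=\bigl(b-a+(c-w)^+\bigr)^+=\max\{0,\,b-a,\,b-a+c-w\}.
\]
This equals $\varphi_{b-a+c}(w)$ because $b\leqslant a$.

For the second statement, the sums $A_1,A_4,\ldots,A_n$ of the longer word are exactly the sums \eqref{M} of the shorter word. By \eqref{AA} we have $A_3-A_1=2(a-b)\geqslant0$ and $A_2-A_4=2(a-c)\geqslant0$, where $A_4=A_1$ if $n=3$. So $A_2$ and $A_3$ can be left out of the minimum.
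\end{proof}

Let $x=(x_1,\ldots,x_n)$ be any word and $\sigma$ a permutation of $\{1,\ldots,n\}$. To each cycle $(i_1\,i_2\cdots i_m)$ of $\sigma$ of odd length we attach the number $M(x_{i_1},\ldots,x_{i_m})^+$. Let $\Psi_\sigma(x)$ be the result of applying $\alt$ to these numbers. Cycles of even length are ignored. The next lemma takes the place of the Bohnenblust--Spitzer lemma \cite[Theorem 2.2]{spitzer}.

\begin{lemma}\label{lem:comb}
For every word $x$ of length $n$, the $n!$ numbers $\Phi(x_{\sigma(1)},\ldots,x_{\sigma(n)})$ and the $n!$ numbers $\Psi_\sigma(x)$ are the same, multiplicities included.
\end{lemma}
\begin{proof}
We use induction on $n$; the cases $n=0$ and $n=1$ are clear. Let $n\geqslant2$ and relabel the letters so that $a=x_n$ is a largest one. The first list is indexed by the orderings of $1,\ldots,n$ and the second by the permutations. We divide both index sets into classes and compare them class by class.

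(i) \emph{Orderings that begin with $n$, and permutations that fix $n$.} Deleting $n$ identifies these with all orderings, and all permutations, of the other $n-1$ indices. Let $\Phi'$ and $\Psi'$ be the values after the deletion. Since $0\leqslant\Phi'\leqslant a^+$, we have $\Phi=a^+-\Phi'$. The fixed point carries the number $a^+$ and no cycle carries more, so $\Psi=a^+-\Psi'$.

(ii) \emph{For a given $i\neq n$: orderings that end with $i,n$, and permutations with the cycle $(i\;n)$.} Deleting $i$ and $n$ identifies these with all orderings, and all permutations, of the other $n-2$ indices. It does not change $\Phi$, since $\varphi_{x_i}\circ\varphi_a(0)=(x_i-a^+)^+=0$. It does not change $\Psi$, since the deleted cycle has even length.

(iii) \emph{For given distinct $i,j\neq n$: orderings in which $i,n,j$ are consecutive in this order, and permutations with $\sigma(i)=n$ and $\sigma(n)=j$.} Contract $i,n,j$ to a single index, with letter $x_i-a+x_j$. This identifies the two classes with all orderings, and all permutations, of one and the same word of length $n-2$. The cycle through $n$ becomes shorter by two, so it keeps its parity. By Lemma \ref{lem:merge}, neither $\Phi$ nor $\Psi$ changes.

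Every ordering and every permutation lies in exactly one class. In each class the two lists agree by the induction hypothesis.
\end{proof}

For example, if $a\geqslant b\geqslant c\geqslant0$, then for the word $(a,b,c)$ both lists consist of $a-b+c$, $a$, $b$, $c$ and two copies of $(b+c-a)^+$.

We return to the waiting times. For odd $n$ put $M_n=M(X_1,\ldots,X_n)$, and for $0<z\leqslant1$ define a measure on $(0,\infty)$ by
\begin{equation}\label{Lambda}
\Lambda_z(dt)=\sum_{n\ \mathrm{odd}}\frac{z^n}{n}\,\p[M_n\in dt].
\end{equation}
We write $\Lambda=\Lambda_1$ and $L(t)=\Lambda((t,\infty))$. These measures may have atoms, so the points of a Poisson process are always listed with their multiplicities.

Let $\sigma$ be a uniform random permutation of $\{1,\ldots,n\}$, independent of the $X_i$. Since the $X_i$ are exchangeable, Lemma \ref{lem:comb} gives
\begin{equation}\label{fixedn}
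W_n\eqd\Phi(X_{\sigma(1)},\ldots,X_{\sigma(n)})\eqd\Psi_\sigma(X_1,\ldots,X_n).
\end{equation}
Following Shepp and Lloyd \cite{sl}, we replace $n$ by an independent random variable $N$ with $\p[N=n]=(1-z)z^n$, $n\geqslant0$. By Cauchy's formula, the probability that $\sigma$ has $c_m$ cycles of length $m$ for every $m$ is then
\[
(1-z)\prod_{m\geqslant1}\frac{z^{mc_m}}{m^{c_m}c_m!}=\prod_{m\geqslant1}e^{-z^m/m}\frac{(z^m/m)^{c_m}}{c_m!}.
\]
So the cycle counts are independent Poisson variables with means $z^m/m$. Given $\sigma$, different cycles involve different $X_i$, and an odd cycle of length $m$ carries a copy of $M_m^+$. Hence the positive numbers attached to the cycles form a Poisson process with intensity $\Lambda_z$. We have proved the following theorem.

\begin{theorem}\label{th:transient}
For every $n$, the distribution of $W_n$ is given by \eqref{fixedn}. If $0<z<1$ and $N$ is as above, then $W_N\eqd\alt(\Pi_z)$, where $\Pi_z$ is a Poisson process on $(0,\infty)$ with intensity $\Lambda_z$.
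\end{theorem}

It remains to let $z$ tend to $1$. Suppose that $M_n>0$. By \eqref{AA}, the positive numbers $w_i=A_i/2$ satisfy $w_i=\varphi_{X_i}(w_{i+1})$, so no run of $(X_1,\ldots,X_n)$ is a reset. Lemma \ref{lem:reset} therefore gives $\p[M_n>0]\leqslant C\theta^n$, and $\Lambda$ is finite. A Poisson process with intensity $\Lambda$ is the union of $\Pi_z$ and an independent Poisson process with intensity $\Lambda-\Lambda_z$. As $z\uparrow1$, the latter is empty with probability tending to $1$. At the same time $N\to\infty$ in probability, so $W_N$ converges to $W$ in total variation. This proves our main result.

\begin{theorem}\label{th:main}
Let $X$ be any real random variable that is not a positive constant. Then the measure
\[
\Lambda(dt)=\sum_{n\ \mathrm{odd}}\frac1n\,\p[M_n\in dt],\qquad t>0,
\]
is finite, and the series converges geometrically fast. The unique solution of $W\eqd(X-W)^+$ is
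\begin{equation}\label{main}
W\eqd T_1-T_2+T_3-\cdots,
\end{equation}
where $T_1\geqslant T_2\geqslant\cdots$ are the finitely many points of a Poisson process with intensity $\Lambda$. Equivalently, for $x\geqslant0$,
\[
\p[W\leqslant x]=e^{-L(0)}\Bigl(1+\sum_{k=1}^\infty\frac1{k!}\int_{\alt(t_1,\ldots,t_k)\leqslant x}\Lambda(dt_1)\cdots\Lambda(dt_k)\Bigr).
\]
\end{theorem}

\begin{corollary}\label{cor:tau}
We have
\begin{equation}\label{mean}
\pi_0=e^{-L(0)}\prod_{t>0}\cosh\Lambda(\{t\}),\qquad \e[W]=\frac12\int_0^\infty\bigl(1-e^{-2L(t)}\bigr)\,dt,
\end{equation}
and thus $\tau^{-1}=\e[P]+\frac12\int_0^\infty(1-e^{-2L(t)})\,dt$. If $X$ has no atoms in $(0,\infty)$, then
\[
\pi_0=\exp\Bigl(-\sum_{n\ \mathrm{odd}}\frac1n\,\p[M_n>0]\Bigr).
\]
\end{corollary}
\begin{proof}
The sum \eqref{main} is the length of the set of those $t>0$ for which the number of points in $(t,\infty)$ is odd. It vanishes exactly when every point has even multiplicity. A Poisson variable with mean $\ell$ is even with probability $e^{-\ell}\cosh\ell$ and odd with probability $(1-e^{-2\ell})/2$. This gives \eqref{mean}. Finally, $M_n>0$ forces all of $X_1,\ldots,X_n$ to be positive. So if $X$ has no positive atoms, then neither has $M_n$.
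\end{proof}

The first term in the last exponent is $\p[X>0]$. The second is one third of the probability that $X_1,X_2,X_3$ are the sides of a triangle.

\section{Phase-type pick times}\label{s:PH}

Suppose that the distribution of $X$, restricted to $(0,\infty)$, has a density $k$. For uniform rotation times on $[0,1]$ and independent pick times with distribution $G$, this density is $k(x)=G(1-x)$. For $t\geqslant0$ put
\[
k_t(x)=k(t+x),\qquad H_th(x)=\int_0^\infty k(t+x+y)h(y)\,dy,\qquad x\geqslant0 .
\]
By \eqref{eq}, $W$ has a density $f$ on $(0,\infty)$, and
\begin{equation}\label{balance}
f=\pi_0k+H_0f .
\end{equation}

\begin{lemma}\label{lem:density}
For odd $n$ and $t\geqslant0$, with $w_{n+1}=w_1$,
\begin{equation}\label{trace}
\p[M_n>t]=2\int_{(t/2,\infty)^n}\prod_{i=1}^nk(w_i+w_{i+1})\,dw=n\int_t^\infty(H_s^{n-1}k_s)(0)\,ds .
\end{equation}
Hence $\Lambda$ has the density $\lambda(t)=\sum_{n\ \mathrm{odd}}(H_t^{n-1}k_t)(0)$.
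\end{lemma}
\begin{proof}
For odd $n$ the substitution $x_i=w_i+w_{i+1}$ has determinant $2$ and turns $A_i$ into $2w_i$. This gives the first equality. By cyclic symmetry we may multiply by $n$ and assume that $w_n$ is the smallest variable. Putting $w_n=s/2$ and $w_i=s/2+y_i$ for $i<n$ gives the second.
\end{proof}

As a check, let $R$ be exponential with rate $\mu$ and independent of $P$. Then $k(x)=p\mu e^{-\mu x}$ with $p=\e[e^{-\mu P}]$, so $\p[M_n>0]=2(p/2)^n$ and $\pi_0=(2-p)/(2+p)$. The same value follows from \eqref{eq} by lack of memory.

By an \emph{exponential polynomial} we mean a real function that is a finite sum of terms $cx^je^{rx}$, with $c$ and $r$ complex. Assume now that $X\leqslant1$ and that $k$ is an exponential polynomial on $[0,1]$. Equivalently,
\begin{equation}\label{ME}
k(x)=\alpha e^{(1-x)Q}\beta,\qquad0\leqslant x\leqslant1,
\end{equation}
for a real square matrix $Q$, a row vector $\alpha$ and a column vector $\beta$. This holds whenever $P$ has a phase-type distribution and $R$ is independent of $P$, with an exponential polynomial as its density on $[0,1]$. For $\epsilon=\pm1$ define
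\begin{equation}\label{E}
E_\epsilon(x)=\begin{pmatrix}I&0\end{pmatrix}\exp\left[x\begin{pmatrix}Q&\epsilon\beta\alpha\\-\epsilon\beta\alpha&-Q\end{pmatrix}\right]\begin{pmatrix}I\\I\end{pmatrix}.
\end{equation}
Interchanging the two block rows and the two block columns changes the sign of the matrix in the exponent. So replacing $(I\ \ 0)$ by $(0\ \ I)$ in \eqref{E} gives $E_\epsilon(-x)$, and therefore
\begin{equation}\label{Eode}
E_\epsilon'(x)=QE_\epsilon(x)+\epsilon\beta\alpha E_\epsilon(-x),\qquad E_\epsilon(0)=I .
\end{equation}

Fix $0\leqslant t<1$ and let $u=1-t$. The operator $H_t$ describes one step of the recursion with input $X-t$, killed when it reaches $0$. By Lemma \ref{lem:reset}, the norms of its powers on $L^1$ decay geometrically. It also maps $L^1$ boundedly into $C[0,u]$. Hence $h_\epsilon=\sum_{n\geqslant1}\epsilon^nH_t^{n-1}k_t$ converges uniformly on $[0,u]$ and is the only continuous solution of $h=\epsilon k_t+\epsilon H_th$ there. By Lemma \ref{lem:density},
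\[
\lambda(t)=\tfrac12\bigl(h_1(0)-h_{-1}(0)\bigr).
\]

To find $h_\epsilon$, take a vector $\xi$ and put $v(x)=E_\epsilon(x-u/2)\xi$ and $h(x)=\epsilon\alpha v(u-x)$. By \eqref{Eode} we have $v'=Qv+\beta h$, and variation of constants yields
\[
h(x)=\epsilon\alpha e^{(u-x)Q}v(0)+\epsilon H_th(x),\qquad0\leqslant x\leqslant u .
\]
If $v(0)=0$, then $h=0$, so $v=0$ and $\xi=v(u/2)=0$. Thus $E_\epsilon(-u/2)$ is invertible. Choosing $\xi$ so that $v(0)=\beta$, we obtain
\[
h_\epsilon(x)=\epsilon\alpha E_\epsilon(u/2-x)E_\epsilon(-u/2)^{-1}\beta .
\]
For $t=0$, equation \eqref{balance} says that $f=\pi_0h_1$. Furthermore, Jacobi's formula and \eqref{Eode} give
\[
\frac{d}{du}\log\det E_\epsilon(-u/2)=-\tfrac12\tr Q-\tfrac12h_\epsilon(0).
\]
Subtracting the two cases and integrating from $u=0$, we find $L(t)$ as the logarithm of a quotient of determinants. Quotients of this kind are classical in the theory of Krein systems; see Denisov \cite{denisov}.

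The argument has a converse. Suppose only that $X\leqslant1$ and that $W$ has a density $f$ on $(0,1]$ which is an exponential polynomial. We have $\pi_0>0$, and $\p[W\in D]\geqslant\pi_0\p[X\in D]$ for Borel sets $D\subset(0,1]$. So $X$ has a bounded density $k$ on $(0,1]$. For $g(x)=k(1-x)$, equation \eqref{balance} becomes the Volterra equation
\[
\pi_0g(x)+\int_0^xg(x-y)f(y)\,dy=f(1-x)\qquad\text{for almost all }x\in(0,1),
\]
which determines $g$. Extend $f$ to the real line by its formula, and solve the same equation on $[0,\infty)$ by Laplace transforms. The transform of the solution is rational and vanishes at infinity, so $g$ is an exponential polynomial. We collect these results.

\begin{theorem}\label{th:PH}
Let $X\leqslant1$. Then $W$ has an exponential polynomial as its density on $(0,1]$ if and only if $X$ does. In that case, with the notation \eqref{ME} and \eqref{E},
\[
e^{-L(t)}=\frac{\det E_1((t-1)/2)}{\det E_{-1}((t-1)/2)},\qquad0\leqslant t\leqslant1,
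\]
and
\[
\pi_0=\frac{\det E_1(-1/2)}{\det E_{-1}(-1/2)},\qquad f(x)=\pi_0\,\alpha E_1(1/2-x)E_1(-1/2)^{-1}\beta .
\]
\end{theorem}

This contains the mixed Erlang case of \cite{vaw}, with no roots to compute and no case distinction for multiple roots. It also shows that, for $X\leqslant1$, the form of solution found there does not extend beyond \eqref{ME}.

In the simplest example $k$ equals a constant $p>0$ on $(0,a)$ and vanishes beyond $a$. For the input $X/a$ we may take $Q=0$ and $\alpha\beta=pa$, so that $E_\epsilon(x)=\cos pax+\epsilon\sin pax$. Returning to $X$, we find for $0\leqslant t<a$ that
\begin{equation}\label{sec}
\lambda(t)=p\sec\bigl(p(a-t)\bigr),\qquad \e[W]=a-\frac{1+\tan pa-\sec pa}{p}.
\end{equation}

\begin{remark}
Let $R$ be uniform on $[0,1]$ and independent of $P$. Then $k\leqslant1$, so by \eqref{trace} the probability $\p[M_n>0]$ is largest when $P=0$. In that case $(H_t^{n-1}k_t)(0)$ is a multiple of $(1-t)^{n-1}$, and \eqref{sec} shows that $\p[M_n>0]$ is the coefficient of $u^{n-1}$ in $\sec u$. Hence, if the series for $\Lambda$ is cut off at $n$, the error in the distribution of $W$ is $O((2/\pi)^n/n)$ in total variation, uniformly over all pick-time distributions.
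\end{remark}

\section{Discrete pick and rotation times}\label{s:discrete}

Let $X$ be integer-valued and not constant, with $X\leqslant K$ for some integer $K\geqslant1$. Define
\begin{equation}\label{schur}
F_0(s)=\e[s^{K-X}],\qquad\gamma_j=F_j(0),\qquad F_{j+1}(s)=\frac{F_j(s)-\gamma_j}{s\,(1-\gamma_jF_j(s))}.
\end{equation}
This is Schur's algorithm \cite{schur}. We show that it computes $\Lambda$.

In the sequence $X_1,X_2,\ldots$, every letter smaller than $K$ is preceded by a run of letters $K$, possibly empty. The smaller letters and the lengths of the runs are all independent, and each length is odd with probability $q=\gamma_0/(1+\gamma_0)$. By Lemma \ref{lem:merge} we have $\varphi_K\circ\varphi_K\circ\varphi_c=\varphi_c$ for $c\leqslant K$, so every run may be shortened to length $0$ or $1$. By the same lemma we may then contract every triple $b,K,c$. What remains is an initial letter $K$, present with probability $q$, followed independently by independent copies of a variable $X'\leqslant K-1$. Since $K-(b-K+c)=(K-b)+(K-c)$, the variable $K-X'$ is a geometric sum of terms with generating function $B=(F_0-\gamma_0)/(1-\gamma_0)$. Thus
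\[
\e[s^{K-X'}]=\frac{(1-q)B(s)}{1-qB(s)}=sF_1(s).
\]
The variable $X'$ is not constant: it is distributed as $X$ if $\gamma_0=0$, and it is unbounded otherwise. Let $W'$ be the solution of \eqref{eq} for $X'$. Then
\begin{equation}\label{flip}
\p[W=i]=(1-q)\,\p[W'=i]+q\,\p[W'=K-i].
\end{equation}
After $K$ such steps the input is non-positive and the waiting time is zero. So $W$ is distributed as $\alt$ of a random subset of $\{1,\ldots,K\}$ that contains the numbers $K-j$ independently, with probabilities $\gamma_j/(1+\gamma_j)<1/2$.

Theorem \ref{th:main} gives a representation of the same form, with probabilities $(1-e^{-2\Lambda(\{K-j\})})/2$, because equal points cancel in pairs. Such a representation is unique. Indeed, $\p[W=K]/\p[W=0]=q/(1-q)$ determines $q$. Since $q\neq1/2$, equation \eqref{flip} then determines the distribution of $W'$, and we continue by induction. Equating the probabilities, we arrive at the following theorem.

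\begin{theorem}\label{th:discrete}
With $\gamma_j$ given by \eqref{schur}, we have $\Lambda(\{K-j\})=\artanh\gamma_j$ for $j=0,\ldots,K-1$. In particular,
\[
\pi_0=\prod_{j=0}^{K-1}\frac1{1+\gamma_j},\qquad\e[W]=\frac12\sum_{i=0}^{K-1}\Bigl(1-\prod_{j=0}^{i}\frac{1-\gamma_j}{1+\gamma_j}\Bigr).
\]
\end{theorem}

\section{Random signs and dependent times}\label{s:ext}

We first consider the equation of Boxma and Vlasiou \cite{bv},
\begin{equation}\label{sign}
W\eqd(X+YW)^+,\qquad\p[Y=1]=1-\p[Y=-1]=p\in(0,1).
\end{equation}
The pair $(X,Y)$ is independent of $W$, and its joint distribution is arbitrary. In this section $S_n$ is a random walk whose steps are distributed as $X$ given $Y=1$, and $\widehat X$ is distributed as $X$ given $Y=-1$. In place of the standing assumption, we exclude only the case in which $S_1=0$ almost surely and $\widehat X$ is a positive constant.

Let $N$ be independent of the walk, with $\p[N=n]=(1-p)p^n$. Put $V=-\min_{0\leqslant j\leqslant N}S_j$ and $U=S_N+V$. The Wiener--Hopf factorisation \cite{spitzer,gp} states that $U$ and $V$ are independent and that, for $s\geqslant0$,
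\begin{equation}\label{WH}
\log\e[e^{-sU}]=\sum_{n\geqslant1}\frac{p^n}n\,\e\bigl[e^{-sS_n^+}-1\bigr],\qquad
\log\e[e^{-sV}]=\sum_{n\geqslant1}\frac{p^n}n\,\e\bigl[e^{-s(-S_n)^+}-1\bigr].
\end{equation}
A run of $N$ steps with a plus sign maps $w\geqslant0$ to $S_N+\max\{w,V\}=U+(w-V)^+$. Read backwards in time, the recursion consists of independent runs $\rho_j(w)=U_j+(w-V_j)^+$, separated by single steps $\varphi_{\widehat X_j}$. Since $(x^+-v)^+=(x-v)^+$ for $v\geqslant0$, we have
\[
\rho_1\circ\varphi_{\widehat X_1}\circ\rho_2\circ\cdots\circ\varphi_{\widehat X_m}\circ\rho_{m+1}(w)=U_1+\varphi_{\widetilde X_1}\circ\cdots\circ\varphi_{\widetilde X_m}\bigl((w-V_{m+1})^+\bigr),
\]
where $\widetilde X_j=\widehat X_j-V_j-U_{j+1}$. The $\widetilde X_j$ are independent, identically distributed and independent of $U_1$. As $U$ and $V$ have an atom at $0$, they equal a positive constant only in the excluded case. By Lemma \ref{lem:reset}, the right-hand side depends neither on $m$ nor on $w$ once $m$ is large. This solves \eqref{sign}.

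\begin{theorem}\label{th:sign}
Equation \eqref{sign} has the unique solution $W\eqd U+\widetilde W$, with independent terms. Here $U$ is given by \eqref{WH}, and $\widetilde W$ is the alternating sum \eqref{main} that belongs to the input $\widehat X-U-V$, whose three terms are independent.
\end{theorem}

Next we return to \eqref{rec} and drop the independence of the $X_n$. Permutations are then of no use, but the Poisson points have a pathwise counterpart. For a word $(x_1,\ldots,x_n)$ let $s_0=0$ and $s_j=x_1-x_2+\cdots+(-1)^{j-1}x_j$. Call the word \emph{busy} if $\Phi(x_{j+1},\ldots,x_n)>0$ for $0\leqslant j<n$. This is equivalent to
\begin{equation}\label{busy}
(-1)^j(s_n-s_j)>0,\qquad0\leqslant j<n,
\end{equation}
and then $\Phi(x_1,\ldots,x_n)=s_n$. Call the word a \emph{block of value $t$} if $n$ is odd, $s_n=t$, $s_j\leqslant0$ for even $j<n$, and $s_j>t$ for odd $j<n$.

\begin{lemma}\label{lem:blocks}
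A word is busy if and only if it is a concatenation of blocks with values $t_1>\cdots>t_k>0$. The blocks are then unique, and $\Phi=\alt(t_1,\ldots,t_k)$.
\end{lemma}
\begin{proof}
The empty word corresponds to $k=0$. Consider a concatenation with $k\geqslant1$, whose first block has length $i$. By induction the rest is busy, and $\Phi$ takes on it the value $w=\alt(t_2,\ldots,t_k)\in[0,t_1)$. Then $s_n=t_1-w\in(0,t_1]$, so \eqref{busy} also holds for $j<i$. Thus the word is busy and $\Phi$ has the stated value.

For a non-empty word, let $r$ be the first even index with $s_r>0$, or $r=n+1$ if there is none. Let $t$ be the minimum of $s_j$ over odd $j<r$, and let $i$ be the first odd index at which it is attained. The first $i$ letters form a block of value $t$. Suppose that the word is busy. Then $t\geqslant s_n>0$. If $r=n+1$, then $n$ is odd and $i=n$ by \eqref{busy}. Otherwise the rest of the word is busy and has partial sums $s'_j=t-s_{i+j}$. These satisfy $s_j'\leqslant0$ for even $j<r-i$, and $s'_{r-i}=t-s_r<t$. So the same rule, applied to the rest, yields a block of value smaller than $t$. This proves existence.

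For uniqueness we show that the first block of any decomposition is the one chosen by this rule. This is clear if $k=1$. Otherwise let the first two blocks end at $i_1$ and $i_2$. Then $s_j\geqslant t_1$ for all odd $j<i_2$, with equality for the first time at $i_1$. Moreover $s_{i_2}=t_1-t_2>0$, so $i_1<r\leqslant i_2$. Hence $i=i_1$.
\end{proof}

Let $J_n$ be an irreducible Markov chain on a finite set, with stationary row vector $\varpi$. Assume that, given the past, the distribution of $(X_n,J_n)$ depends only on $J_{n-1}$, and that $X_n\leqslant0$ has positive probability in equilibrium. Two non-identical carousels correspond to a chain that alternates between two states. The matrix $\mathbf B$ with entries $\p[X_1>0,J_1=j\mid J_0=i]$ has spectral radius less than $1$. Since a non-positive letter is a reset, $(W_n,J_n)$ has a unique equilibrium $(W,J)$. Define matrix-valued measures on $(0,\infty)$ and $[0,\infty)$, respectively, by
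\begin{align*}
\Gamma_{ij}(D)&=\sum_{n\ \mathrm{odd}}\p\bigl[(X_n,\ldots,X_1)\text{ is a block with value in }D,\ J_n=j\mid J_0=i\bigr],\\
\mathbf Z(D)&=\mathbf 1_D(0)\,I+\sum_{k\geqslant1}\int_{t_1>\cdots>t_k>0}\mathbf 1_D\bigl(\alt(t_1,\ldots,t_k)\bigr)\,\Gamma(dt_k)\cdots\Gamma(dt_1).
\end{align*}
Busy words have positive letters, so by Lemma \ref{lem:blocks} both measures are bounded by $\sum_n\mathbf B^n$. Let $\nu(D)$ be the row vector with entries $\p[W\in D,J=j]$. The letters since the last zero of the waiting time form a busy word. Lemma \ref{lem:blocks} and the Markov property therefore give $\nu(D)=\nu(\{0\})\mathbf Z(D)$. In particular, $\varpi=\nu(\{0\})\mathbf Z([0,\infty))$.

The matrix $\mathbf Z([0,\infty))$ is invertible. To see this, divide $(0,\infty)$ into finitely many single points and intervals, such that $\sum_{i,j}\Gamma_{ij}$ has mass less than $1/2$ on each interval. Then $\mathbf Z([0,\infty))$ is the ordered product of the corresponding series over the pieces. The factor of an interval differs from $I$ by a matrix of norm less than $1$. The factor of a point $t$ is $I+\Gamma(\{t\})$. No block of value $t$ is a proper prefix of another one, so a word splits into such blocks in at most one way. Hence $\Gamma(\{t\})^k\leqslant\sum_{n\geqslant k}\mathbf B^n\to0$, and this factor is invertible too. We obtain the following matrix counterpart of Theorem \ref{th:main}.

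\begin{theorem}\label{th:markov}
For Markov-modulated times as above, and every Borel set $D\subset[0,\infty)$,
\[
\nu(D)=\varpi\,\mathbf Z([0,\infty))^{-1}\mathbf Z(D).
\]
\end{theorem}

\section{Bounds and numerical results}\label{s:num}

In this section $R$ is uniform on $[0,1]$ and independent of $P$, and we write $\tau(P)$ for the throughput. It was observed numerically in \cite{vaw} that the throughput depends only weakly on the variability of the pick time. We determine how large this dependence can be. Let $P$ have mean $m>0$ and squared coefficient of variation $c_P^2\in(0,\infty)$. Let $P^*$ equal $0$ with probability $p=c_P^2/(1+c_P^2)$, and $b=m(1+c_P^2)$ otherwise. This variable has the same first two moments as $P$; it is a classical extremal distribution in moment problems \cite{dls}.

For every real $y$,
\begin{equation}\label{moment}
((y-m)^+)^2\leqslant\e[((y-P)^+)^2]\leqslant\e[((y-P^*)^+)^2].
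\end{equation}
The first inequality is Jensen's, and the second is trivial for $y\leqslant0$. For $y>0$, bound $((y-x)^+)^2$ on $x\geqslant0$ by $(y-x)^2$ if $y\geqslant b$, and by $y^2(1-x/b)^2$ if $y<b$. Both bounds are quadratic in $x$ and exact at $0$ and $b$, which proves the second inequality.

By \eqref{rec}, the sums $C_n=W_1+\cdots+W_n$ satisfy $C_n=\max\{C_{n-1},C_{n-2}+X_n\}$. So $C_n$ is the largest sum of $X_i$ over a subset of $\{1,\ldots,n\}$ without two consecutive elements. This is the known link with maximum weight matchings; see Gamarnik {\it et al.}\ \cite{gns}. As a function of a single $X_i$ we thus have $C_n=a+(X_i-d)^+$, where $a$ and $d\geqslant0$ depend only on the other letters. For fixed $d\geqslant0$,
\[
\e[(R-P-d)^+]=\tfrac12\,\e[((1-d-P)^+)^2].
\]
We now replace the pick times one at a time and apply \eqref{moment}. Since $\e[C_n]/n\to\e[W]$, this yields $\tau(P^*)\leqslant\tau(P)\leqslant\tau(m)$.

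The same representation shows that replacing $P$ by $m$ changes $\e[W]$ by at most $\e|P-m|$. For $0<\delta<m$, the distribution with mean $m$ on the two points $m-\delta$ and $m+m^2c_P^2/\delta$ has the prescribed variance, and $\e|P-m|\leqslant2\delta$. So the upper bound can be approached. Together with \eqref{sec} this gives the following theorem.

\begin{theorem}\label{th:bounds}
Among all pick times with given $m$ and $c_P^2$, the throughput has minimum $\tau(P^*)$ and supremum $\tau(m)$. We have $\tau(m)=\sec(1-m)+\tan(1-m)$ if $m\leqslant1$, and $\tau(m)=1/m$ otherwise. If $b\geqslant1$, then
\[
\tau(P^*)^{-1}=m+1-\frac{1+\tan p-\sec p}{p}.
\]
\end{theorem}

Table \ref{tab} lists some values. For these means, variability of the pick time can cost about a quarter of the throughput, and no more.

\begin{table}[htbp]
\begin{tabular}{c|c|ccc}
 & supremum & \multicolumn{3}{c}{minimum}\\
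$m$ & any $c_P^2$ & $c_P^2=1$ & $c_P^2=3$ & $c_P^2\to\infty$\\ \hline
$0.50$ & $1.686$ & $1.457$ & $1.339$ & $1.260$\\
$0.75$ & $1.287$ & $1.068$ & $1.003$ & $0.958$\\
$1.00$ & $1.000$ & $0.843$ & $0.802$ & $0.773$
\end{tabular}
\medskip
\caption{Extreme values of the throughput, given two moments of the pick time.}
\label{tab}
\end{table}

\section{Concluding remarks and further research}\label{s:conclusion}

We have shown that the waiting time of the picker is an alternating sum of Poisson points, for all distributions of the pick and rotation times that have a unique equilibrium. As in Spitzer's identity, the intensity is in general an infinite series. Its terms involve a minimum of $n$ alternating sums rather than a single sum, so they are not plain convolutions. We have summed the series for exponential polynomial densities on a bounded interval and for integer-valued inputs that are bounded above.

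Two questions are left open. The time-dependent result assumes that $W_0=0$, and it would be interesting to have a version of Lemma \ref{lem:comb} for an arbitrary initial state. Furthermore, with three or more carousels the recursion involves several previous waiting times; see Dorsman {\it et al.}\ \cite{dpv}. We do not know a substitute for Lemma \ref{lem:merge} in that case.

\begin{thebibliography}{99}

\bibitem{bva} R.~Bossier, M.~Vlasiou and I.~J.~B.~F. Adan. Analytic properties of two-carousel systems. {\em Probab. Engrg. Inform. Sci.}, 27, 2013.

\bibitem{blmp} O.~Boxma, A.~L\"opker, M.~Mandjes and Z.~Palmowski. A multiplicative version of the Lindley recursion. {\em Queueing Syst.}, 98:225--245, 2021.

\bibitem{bv} O.~J. Boxma and M.~Vlasiou. On queues with service and interarrival times depending on waiting times. {\em Queueing Syst.}, 56:121--132, 2007. arXiv:1404.5549.

\bibitem{dm} C.~Dasgupta and S.-K. Ma. Low-temperature properties of the random Heisenberg antiferromagnetic chain. {\em Phys. Rev. B}, 22:1305--1319, 1980.

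\bibitem{denisov} S.~A. Denisov. Continuous analogs of polynomials orthogonal on the unit circle and Krein systems. {\em Int. Math. Res. Surv.}, Art. ID 54517, 2006.

\bibitem{dls} M.~Denuit, C.~Lef\`evre and M.~Shaked. The $s$-convex orders among real random variables, with applications. {\em Math. Inequal. Appl.}, 1:585--613, 1998.

\bibitem{dimitriou} I.~Dimitriou. On a class of multiplicative Lindley-type recursions with Markov-modulated dependencies. arXiv:2508.20495, 2025.

\bibitem{dpv} J.~L. Dorsman, N.~Perel and M.~Vlasiou. Server waiting times in infinite supply polling systems with preparation times. {\em Probab. Engrg. Inform. Sci.}, 30:153--184, 2016.

\bibitem{fisher} D.~S. Fisher. Random antiferromagnetic quantum spin chains. {\em Phys. Rev. B}, 50:3799--3821, 1994.

\bibitem{gns} D.~Gamarnik, T.~Nowicki and G.~Swirszcz. Maximum weight independent sets and matchings in sparse random graphs. Exact results using the local weak convergence method. {\em Random Structures Algorithms}, 28:76--106, 2006.

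\bibitem{gp} P.~Greenwood and J.~Pitman. Fluctuation identities for random walk by path decomposition at the maximum. {\em Adv. Appl. Probab.}, 12:291--293, 1980.

\bibitem{park} B.~C. Park, J.~Y. Park and R.~D. Foley. Carousel system performance. {\em J. Appl. Probab.}, 40:602--612, 2003.

\bibitem{schur} I.~Schur. \"Uber Potenzreihen, die im Innern des Einheitskreises beschr\"ankt sind. {\em J. Reine Angew. Math.}, 147:205--232, 1917.

\bibitem{sl} L.~A. Shepp and S.~P. Lloyd. Ordered cycle lengths in a random permutation. {\em Trans. Amer. Math. Soc.}, 121:340--357, 1966.

\bibitem{spitzer} F.~Spitzer. A combinatorial lemma and its application to probability theory. {\em Trans. Amer. Math. Soc.}, 82:323--339, 1956.

\bibitem{v07} M.~Vlasiou. A non-increasing Lindley-type equation. {\em Queueing Syst.}, 56:41--52, 2007.

\bibitem{va05} M.~Vlasiou and I.~J.~B.~F. Adan. An alternating service problem. {\em Probab. Engrg. Inform. Sci.}, 19:409--426, 2005.

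\bibitem{va07} M.~Vlasiou and I.~J.~B.~F. Adan. Exact solution to a Lindley-type equation on a bounded support. {\em Oper. Res. Lett.}, 35:105--113, 2007.

\bibitem{vab} M.~Vlasiou, I.~J.~B.~F. Adan and O.~J. Boxma. A two-station queue with dependent preparation and service times. {\em European J. Oper. Res.}, 195:104--116, 2009.

\bibitem{vaw} M.~Vlasiou, I.~J.~B.~F. Adan and J.~Wessels. A Lindley-type equation arising from a carousel problem. {\em J. Appl. Probab.}, 41:1171--1181, 2004. arXiv:1404.5533.

\bibitem{vz} M.~Vlasiou and B.~Zwart. Time-dependent behaviour of an alternating service queue. {\em Stoch. Models}, 23:235--263, 2007.

\bibitem{whitt} W.~Whitt. Queues with service times and interarrival times depending linearly and randomly upon waiting times. {\em Queueing Syst.}, 6:335--351, 1990.

\end{thebibliography}
\end{document}
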